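\documentclass[12pt,reqno]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ic}{\mathrm{in}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Xsp}{\mathcal{X}}
\newcommand{\XT}{\mathcal{X}_{\mathcal{T}}}
\newcommand{\XR}{\mathcal{X}^{\mathrm{rg}}}
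\newcommand{\XRT}{\mathcal{X}^{\mathrm{rg}}_{\mathcal{T}}}
\newcommand{\Bfil}{\mathscr{F}^{\mathbf{B}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Dyson's Model via Three Supermartingales]
{Well-Posedness of Dyson's Model in Infinite Dimensions via Three Supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsai's theorem on strong existence and pathwise
uniqueness for Dyson's model with infinitely many particles, for every
$\beta\geq1$. The proof applies It\^o's formula to three finite sums and uses no
comparison principle. It also shows that uniqueness holds without the moment
condition on the gaps that the original theorem requires.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This paper concerns existence and uniqueness for the system of stochastic
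differential equations
\begin{align}\label{eq:DBM}
  X_i(t)=X_i(0)+B_i(t)+\beta\int_0^t\phi_i(\bX(s))\,ds,\qquad i\in\Z.
\end{align}
Here $\beta\geq1$, the $B_i$ are independent standard Brownian motions, the
particles $\bX=(X_i)_{i\in\Z}$ are labeled in increasing order, and
\begin{align}\label{eq:phi}
  \phi_i(\bx):=\frac12\lim_{k\to\infty}\sum_{j:\,0<|j-i|\leq k}\frac1{x_i-x_j}.
\end{align}
The system models the bulk of the eigenvalue dynamics introduced by Dyson
\cite{dyson}.

Standard theory fails for \eqref{eq:DBM} at both large and small distances. The
series \eqref{eq:phi} converges only conditionally, so the distant particles on
the two sides must stay in balance. The force also blows up when two particles
approach, and with infinitely many particles there is no lower bound on all the
gaps at once.

For $\beta=1,2,4$, solutions at or near equilibrium were obtained through
Dirichlet forms, in a line of work begun by Spohn \cite{spohn} and developed by
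H.~Osada \cite{osada} and by Osada and Tanemura \cite{OT}. For $\beta=2$, Katori
and Tanemura \cite{KT} built the dynamics out of equilibrium as a determinantal
process. Tsai \cite{tsai} (see also \cite{tsaiRIMS}) proved strong existence and
pathwise uniqueness for every $\beta\geq1$, from an explicit class of initial
conditions. His proof rests on a comparison principle for the gaps. Existence is
reached by two successive monotone limits, controlled by the ergodic theorem and
by a mesoscopic density estimate. Uniqueness is reached by comparing a solution
with the greatest one, and selecting indices across which the difference of the
forces is small. Recently Assiotis and Li \cite{AL} extended the gap comparison
method to more general finite approximations, with the same uniqueness class as
in \cite{tsai}. For the equilibrium dynamics at general $\beta>0$, see Assiotis
and Suzuki \cite{AS} on collisions and S.~Osada \cite{sosada} on weak solutions.

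Here we prove Tsai's theorem by a direct argument. We show that the finite Dyson
Brownian motions form a Cauchy sequence, and that every solution of
\eqref{eq:DBM} is their limit. Both facts come from one estimate. The main idea is
to measure the distance between two configurations by a truncated version of
\begin{align}\label{eq:arctan}
  \sum_i|\arctan x_i-\arctan x'_i|.
\end{align}
In the evolution of this distance, each singular term either cancels or has a
favorable sign. Hence the estimate needs no information about the gaps. The
cancellation is the one found by Bourgade \cite{bourgade} in his study of the
relaxation of finite Dyson Brownian motion. Section~\ref{sect:outline} describes
this connection and the origins of the other ingredients.

\subsection{Definitions and Statement of the Result}

Fix $\beta\geq1$, $\alpha\in(0,1)$, $\rho>0$ and $p>1$. Write $\jb{u}:=1+|u|$,
$\cI_n:=[-n,n]\cap\Z$ and $\cI_\infty:=\Z$. For a configuration or a path indexed
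by $\cI_n$, $n\leq\infty$, set
\begin{align}\label{eq:norm}
  \|\bx\|:=\sup_{i\in\cI_n}\frac{|x_i-\rho i|}{\jb{i}^{1-\alpha}},
  \qquad
  \|\bx\|_t:=\sup_{s\in[0,t]}\|\bx(s)\|.
\end{align}
Let $\Xsp(\alpha,\rho)$ be the set of strictly increasing $\bx\in\R^\Z$ with
$\|\bx\|<\infty$. Let $\XR(\alpha,\rho,p)$ be its subset on which
\begin{align*}
  [\bx]_p:=\sup_{m\geq1}\frac1m\sum_{k=-m}^{m-1}(x_{k+1}-x_k)^p<\infty.
\end{align*}
The path space $\XT(\alpha,\rho)$ consists of those $\bx\in C([0,\infty))^\Z$ such
that, for every $t$, the configuration $\bx(t)$ is strictly increasing and
$\|\bx\|_t<\infty$. Its subset $\XRT(\alpha,\rho,p)$ is defined by the further
condition that $\sup_{s\leq t}[\bx(s)]_p<\infty$ for every $t$.

These are the spaces of \cite{tsai}. There they are defined through
$q(\bx):=\sup_{m\neq0}|m|^\alpha\,|(x_m-x_0)/m-\rho|$, and the definitions agree
because $\|\bx\|\leq|x_0|+q(\bx)\leq4\|\bx\|$.

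As in \cite[Sections 5.2--5.3]{KS}, a weak solution is a process satisfying
\eqref{eq:DBM} and adapted to some filtration for which $\bB=(B_i)_{i\in\Z}$ is a
Brownian motion. All filtrations are augmented to satisfy the usual conditions,
and $\Bfil$ is the one generated by $\bB$.

\begin{theorem}\label{thm:main}
Let $\bx^\ic\in\Xsp(\alpha,\rho)$.
\begin{enumerate}[label=(\alph*)]
\item Equation \eqref{eq:DBM} has an $\XT(\alpha,\rho)$-valued, $\Bfil$-adapted
solution $\bX$ with $\bX(0)=\bx^\ic$.
\item Every $\XT(\alpha,\rho)$-valued weak solution driven by $\bB$ and started at
$\bx^\ic$ equals $\bX$ almost surely.
\item If $\bx^\ic\in\XR(\alpha,\rho,p)$, then $\bX\in\XRT(\alpha,\rho,p)$ almost
surely.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main result of \cite{tsai}, namely
\cite[Theorem 1.2]{tsai}. There, uniqueness is asserted only for
$\bx^\ic\in\XR(\alpha,\rho,p)$ and only within $\XRT(\alpha,\rho,p)$. We do not
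revisit the other results of that paper, on spatial truncations and on the sine
process.
\end{remark}

Apart from basic stochastic calculus and the law of large numbers, we use one
outside result, the well-posedness of the finite system. For $n<\infty$ and
$i\in\cI_n$, put
$\phi^n_i(\bx):=\frac12\sum_{j\in\cI_n\setminus\{i\}}(x_i-x_j)^{-1}$. Since
$\beta\geq1$ and $\bx^\ic$ is strictly increasing, the equation
\begin{align}\label{eq:finite}
  X^n_i(t)=x^\ic_i+B_i(t)+\beta\int_0^t\phi^n_i(\bX^n(s))\,ds,\qquad i\in\cI_n,
\end{align}
has a unique strong solution $\bX^n$, which almost surely exists and is strictly
ordered for all time. Up to a rescaling of space, this is
\cite[Lemma 4.3.3]{AGZ}.

Section~\ref{sect:proof} derives Theorem~\ref{thm:main} from three estimates on
$\bX^n$. These are proved, independently of one another, in
Sections~\ref{sect:stab}--\ref{sect:coll}.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

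Fix $\bx^\ic\in\Xsp(\alpha,\rho)$. Fix also a smooth function $\chi:\R\to[0,1]$
that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. The letter $c$ stands
for a positive finite constant that may change from line to line. It may depend on
$\beta,\alpha,\rho,\bx^\ic,\chi$ and on the parameters listed in the statement
being proved, but never on the number of particles.

We start with some deterministic facts. For distinct $i,j\in\cI_n$, $n<\infty$,
subtraction gives
\begin{align}\label{eq:diff}
  \phi^n_j(\bx)-\phi^n_i(\bx)
  =\frac1{x_j-x_i}-\frac12\sum_{\ell\in\cI_n\setminus\{i,j\}}
  \frac{x_j-x_i}{(x_\ell-x_i)(x_\ell-x_j)}.
\end{align}
For $m\leq\infty$ and $\mu\geq0$, let $\cK_m(\mu)$ be the set of strictly
increasing $\bx\in\R^{\cI_m}$ with $\|\bx\|\leq\mu$. This set is convex and
contains the lattice $(\rho i)_{i\in\cI_m}$. Write $\phi^\infty_i:=\phi_i$.

\begin{lemma}\label{lem:tail}
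There are $c=c(\mu)$ and $n_0=n_0(\mu)\geq1$ such that, for all $m\leq\infty$ and
$\bx\in\cK_m(\mu)$,
\begin{align}\label{eq:size}
  c^{-1}\jb{i}\leq\jb{x_i}\leq c\jb{i},\qquad i\in\cI_m.
\end{align}
When $m=\infty$, the limit \eqref{eq:phi} exists. If $n$ is an integer with
$n_0\leq n\leq m$, and $i\in\cI_n$ satisfies $|x_i|\leq\rho n/4$, then
\begin{align}\label{eq:tail}
  |\phi^m_i(\bx)-\phi^n_i(\bx)|\leq c\jb{i}^\alpha n^{-\alpha}.
\end{align}
\end{lemma}

\begin{proof}
Choose $n_0$ so that $\mu\jb{j}^{1-\alpha}\leq\rho|j|/2$ for $|j|\geq n_0$. For
these $j$ we have $\rho|j|/2\leq|x_j|\leq3\rho|j|/2$, and the other $x_j$ are
bounded by $c$. This gives \eqref{eq:size}.

If $n_0\leq n<j\leq m$ and $|x_i|\leq\rho n/4$, then
$|x_i-x_{\pm j}|\geq\rho j/4$, so
\begin{align*}
  \Big|\frac1{x_i-x_j}+\frac1{x_i-x_{-j}}\Big|
  =\frac{|2x_i-(x_j+x_{-j})|}{|x_i-x_j|\,|x_i-x_{-j}|}
  \leq c\,\frac{|x_i|+j^{1-\alpha}}{j^2}.
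\end{align*}
The sum over $j>n$ is at most $c(|x_i|/n+n^{-\alpha})$. As $|x_i|/n\leq\rho/4$, we
have $|x_i|/n\leq c(|x_i|/n)^\alpha\leq c\jb{i}^\alpha n^{-\alpha}$. This proves
\eqref{eq:tail} for $m<\infty$. For $m=\infty$ it shows that
$\lim_k\phi^k_i(\bx)$ exists and obeys the same bound. This limit is
\eqref{eq:phi}, because the windows $\{|j|\leq k\}$ and $\{|j-i|\leq k\}$ differ
in at most $2|i|$ indices, each contributing $O(1/k)$.
\end{proof}

In particular, for $\bx\in\XT(\alpha,\rho)$ the function $s\mapsto\phi_i(\bx(s))$
is a locally uniform limit of continuous functions, and so is continuous.

We now state the three estimates. In each of them $t>0$ and
$\mu\geq\|\bx^\ic\|$ are arbitrary.

\begin{proposition}[stability]\label{prop:stab}
Let $n\geq n_0(\mu)$. Let $\bX'$ be either $\bX^m$ for some finite $m\geq n$, or an
$\XT(\alpha,\rho)$-valued weak solution of \eqref{eq:DBM} driven by $\bB$ and
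started at $\bx^\ic$. For $i\in\cI_n$ and $\varepsilon>0$,
\begin{align*}
  \PP\Big(\sup_{s\leq t}|X^n_i(s)-X'_i(s)|\geq\varepsilon,\
  \|\bX^n\|_t\vee\|\bX'\|_t\leq\mu\Big)
  \leq\frac{c(t,\mu)\jb{i}^2}{\varepsilon\,n^{\alpha}}.
\end{align*}
\end{proposition}

\begin{proposition}[confinement]\label{prop:conf}
For all $n\geq1$, we have $\PP(\|\bX^n\|_t>\mu)\leq c(t)e^{-\mu}$.
\end{proposition}

\begin{proposition}[non-collision]\label{prop:coll}
For $k\in\Z$, $n>|k|$ and $\varepsilon\in(0,1)$,
\begin{align*}
  \PP\Big(\min_{s\leq t}\big(X^n_{k+1}(s)-X^n_k(s)\big)\leq\varepsilon,\
  \|\bX^n\|_t\leq\mu\Big)
  \leq\frac{c(t,\mu,k)}{\log(1/\varepsilon)}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Propositions~\ref{prop:stab} and \ref{prop:conf},
\begin{align*}
  \limsup_{n\to\infty}\ \sup_{n\leq m<\infty}
  \PP\Big(\sup_{s\leq t}|X^n_i(s)-X^m_i(s)|\geq\varepsilon\Big)\leq2c(t)e^{-\mu}.
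\end{align*}
Since $\mu$ is arbitrary, $(X^n_i)_n$ is Cauchy in probability in $C([0,t])$, for
every $i$ and $t$. Pass to a deterministic subsequence along which, almost surely,
every $X^n_i$ converges locally uniformly to a limit $X_i$. The process $\bX$ has
continuous coordinates, is $\Bfil$-adapted, and starts at $\bx^\ic$.

Fix $t$ and put $M:=\liminf_n\|\bX^n\|_t$, so that $\|\bX\|_t\leq M$. Fatou's
lemma and Propositions~\ref{prop:conf} and \ref{prop:coll} give
$\PP(M>\mu)\leq c(t)e^{-\mu}$ and
\begin{align*}
  \PP\Big(\min_{s\leq t}\big(X_{k+1}(s)-X_k(s)\big)\leq0\Big)
  \leq\frac{c(t,\mu,k)}{\log(1/\varepsilon)}+c(t)e^{-\mu}.
\end{align*}
Let $\varepsilon\to0$ and then $\mu\to\infty$. Almost surely, $M<\infty$ and $\bX$
is strictly ordered on $[0,t]$. Taking $t=1,2,\dots$ shows that
$\bX\in\XT(\alpha,\rho)$ almost surely.

To verify the equation, fix $i$, $t$ and a sample point with the properties above.
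Take a further subsequence along which $\|\bX^n\|_t\leq M+1$. Apply
\eqref{eq:tail}, with $\mu=M+1$, to both $\bX^n(s)$ and $\bX(s)$. For all large
$\ell$, all $n\geq\ell$ in the subsequence, and all $s\leq t$, we obtain
\begin{align*}
  |\phi^n_i(\bX^n(s))-\phi_i(\bX(s))|
  \leq|\phi^\ell_i(\bX^n(s))-\phi^\ell_i(\bX(s))|+c\jb{i}^\alpha\ell^{-\alpha}.
\end{align*}
The first term on the right involves finitely many particles, whose limits do not
collide. It therefore tends to $0$ uniformly on $[0,t]$ as $n\to\infty$. Letting
$\ell\to\infty$ afterwards, we see that the left side tends to $0$ uniformly. Thus
\eqref{eq:finite} passes to the limit and yields \eqref{eq:DBM}.

(b) Let $\bX'$ be such a weak solution. By Propositions~\ref{prop:stab} and
\ref{prop:conf},
\begin{align*}
  \limsup_{n\to\infty}\PP\Big(\sup_{s\leq t}|X^n_i(s)-X'_i(s)|\geq\varepsilon\Big)
  \leq c(t)e^{-\mu}+\PP(\|\bX'\|_t>\mu).
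\end{align*}
The right side tends to $0$ as $\mu\to\infty$. So $X^n_i$ converges in probability
in $C([0,t])$ to both $X_i$ and $X'_i$, and these coincide almost surely.

(c) Let $Y_k:=X_{k+1}-X_k$ and $B^*_k:=\sup_{s\leq t}|B_k(s)|$. For
$(i,j)=(k,k+1)$, every term of the sum in \eqref{eq:diff} is positive. Letting
$n\to\infty$ there gives $\phi_{k+1}(\bX)-\phi_k(\bX)\leq1/Y_k$. Given $s\leq t$,
consider the last time in $[0,s]$ at which $Y_k\leq Y_k(0)+1$. Between that time
and $s$ we have $1/Y_k\leq1$, so \eqref{eq:DBM} gives
\begin{align*}
  \sup_{s\leq t}Y_k(s)\leq Y_k(0)+1+\beta t+2B^*_k+2B^*_{k+1}.
\end{align*}
Raise this to the power $p$ and average over $-m\leq k<m$. The variables
$(B^*_k)^p$ are i.i.d.\ and integrable, and $[\bx^\ic]_p<\infty$. By the strong
law of large numbers, $\sup_{s\leq t}[\bX(s)]_p<\infty$ almost surely.
\end{proof}

\subsection{Outline of the Proof of Propositions~\ref{prop:stab}--\ref{prop:coll}}
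\label{sect:outline}

We say that $V$ has drift $A$ if $V-\int_0^{\cdot}A\,ds$ is a continuous local
martingale. Suppose that $V(0)$ is deterministic, that $T$ is a bounded stopping
time, and that $V\geq0$ and $A\leq0$ on $[0,T]$. Then $V(\cdot\wedge T)$ is a
nonnegative supermartingale, so
\begin{align}\label{eq:max}
  \PP\Big(\sup_{s\leq T}V(s)\geq r\Big)\leq\frac{V(0)}r,\qquad r>0.
\end{align}
Each proposition follows from \eqref{eq:max} for a suitable $V$.

For stability, $V$ is built from \eqref{eq:arctan}. When the drifts of $h(X_i)$
are summed over $i$, for a smooth function $h$, the forces pair up into divided
differences of $h'$, which are not singular. Inserting absolute values only helps,
because the drift of each particle increases with the positions of the others.
Both observations have finite-dimensional precedents. Bourgade
\cite[Section 2.1]{bourgade}, building on the coupling of \cite{BEYY}, showed that
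the singularities cancel in the evolution of $\sum_k u_k/(x_k-z)$, where $(u_k)$
is an infinitesimal perturbation of the particles. The imaginary part of this sum
at $z=\sqrt{-1}$, with $|u_k|$ in place of $u_k$, is the infinitesimal form of
\eqref{eq:arctan}. A sign argument for the unweighted sum $\sum_i|X_i-X_i'|$ gives
pathwise uniqueness of finite systems in the work of Graczyk and Ma{\l}ecki
\cite{GM}.

For confinement, $V=\sum_i\exp(\pm(X^n_i-g_i))$, where $\bg$ is a deterministic
deformation of the lattice that moves faster than the force acting on it. The sign
of the drift comes from the monotonicity of the interaction, the property on which
C\'epa and L\'epingle \cite{CL} based their construction of the finite system.

For non-collision, we modify the classical logarithmic Lyapunov function of the
finite system \cite{RS,AGZ}. We keep only the pairs of particles that straddle the
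given gap, and we cut off the logarithm at distance $2$. The resulting sum has a
bounded number of nonzero terms, and its drift is bounded above even at $\beta=1$.

We note that the proof of part (c) above is a variant of the argument in
\cite{tsai}, where each gap is dominated by a Bessel process.

\section{Stability, Proof of Proposition~\ref{prop:stab}}\label{sect:stab}

Fix $\mu$ and $n\geq n_0(\mu)$. All sums in this section run over $\cI_n$. Define
\begin{align*}
  w(u):=\frac{\chi(8u/(\rho n))}{1+u^2},\qquad h(u):=\int_0^uw(v)\,dv.
\end{align*}
Thus $w\geq0$, with $w(u)=(1+u^2)^{-1}$ for $|u|\leq\rho n/8$ and $w(u)=0$ for
$|u|\geq\rho n/4$. Since $\jb{u}\leq cn$ on the support of $w$, the Leibniz rule
gives, uniformly in $n$,
\begin{align}\label{eq:w}
  w(u)\leq c\jb{u}^{-2},\qquad|w'(u)|\leq c\jb{u}^{-3},\qquad
  |w''(u)|\leq c\jb{u}^{-4}.
\end{align}
By It\^o's formula, $h(X^n_i)$ has drift $b_i(\bX^n)$, where
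\begin{align*}
  b_i(\bz):=\frac12w'(z_i)+\frac\beta2\sum_{j\neq i}\frac{w(z_i)}{z_i-z_j}.
\end{align*}
The next lemma contains the cancellation.

\begin{lemma}\label{lem:jac}
Let $\bz\in\cK_n(\mu)$ and $j\in\cI_n$. Then $\partial_jb_i(\bz)\geq0$ for
$i\neq j$, and
\begin{align*}
  \sum_i\partial_jb_i(\bz)\leq c(\mu)\jb{j}^{-2}.
\end{align*}
\end{lemma}

\begin{proof}
For $i\neq j$ we have $\partial_jb_i(\bz)=\frac\beta2w(z_i)(z_i-z_j)^{-2}\geq0$.
Adding these terms to $\partial_jb_j(\bz)$ gives
\begin{align}\label{eq:column}
  \sum_i\partial_jb_i(\bz)=\frac12w''(z_j)+\frac\beta2\sum_{i\neq j}\kappa(z_j,z_i),
\end{align}
where
\begin{align*}
  \kappa(u,v):=\frac{w(v)-w(u)-w'(u)(v-u)}{(v-u)^2}.
\end{align*}
The kernel $\kappa$ is bounded near the diagonal, but decays only like $1/v$. We
compensate for this with $\psi(v):=v/(1+v^2)$, and claim that
\begin{align}\label{eq:kappa}
  |\kappa(u,v)+w'(u)\psi(v)|\leq c\jb{u}^{-2}\jb{v}^{-2},\qquad u\neq v.
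\end{align}
If $|v-u|\leq\jb{u}/2$, then $\jb{u}/2\leq\jb{y}\leq3\jb{u}/2$ for all $y$ between
$u$ and $v$. By Taylor's theorem and \eqref{eq:w}, both $|\kappa(u,v)|$ and
$|w'(u)\psi(v)|$ are at most $c\jb{u}^{-4}$, which gives \eqref{eq:kappa}. If
$|v-u|>\jb{u}/2$, then also $\jb{v}\leq\jb{u}+|v-u|\leq3|v-u|$. In this case
\eqref{eq:kappa} follows from \eqref{eq:w}, the bound $|1+uv|\leq\jb{u}\jb{v}$,
and the identity
\begin{align*}
  \kappa(u,v)+w'(u)\psi(v)
  =\frac{w(v)-w(u)}{(v-u)^2}-\frac{w'(u)(1+uv)}{(v-u)(1+v^2)}.
\end{align*}

Next, $\psi$ is odd and $|\psi'(v)|\leq c\jb{v}^{-2}$. The segment from $\bz$ to
the lattice lies in $\cK_n(\mu)$, so \eqref{eq:size} holds along it. By the mean
value theorem,
\begin{align*}
  \Big|\sum_i\psi(z_i)\Big|=\Big|\sum_i\big(\psi(z_i)-\psi(\rho i)\big)\Big|
  \leq c\sum_i\jb{i}^{-2}\jb{i}^{1-\alpha}\leq c.
\end{align*}
As $|\psi|\leq1$, the same bound holds with the term $i=j$ omitted. Summing
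\eqref{eq:kappa} and using \eqref{eq:size} and \eqref{eq:w}, we get
\begin{align*}
  \sum_{i\neq j}\kappa(z_j,z_i)
  \leq c\jb{j}^{-2}\sum_i\jb{i}^{-2}+c|w'(z_j)|\leq c\jb{j}^{-2}.
\end{align*}
Since also $|w''(z_j)|\leq c\jb{j}^{-4}$, the lemma follows from \eqref{eq:column}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
If $\bX'$ solves \eqref{eq:DBM}, set $m:=\infty$ and work in the filtration of
this weak solution, to which $\bX^n$ is also adapted. Consider the stopping time
\begin{align*}
  T:=t\wedge\inf\{s\geq0:\|\bX^n(s)\|\vee\|\bX'(s)\|>\mu\}.
\end{align*}
Since $\mu\geq\|\bx^\ic\|$ and the coordinates are continuous, we have
$\bX^n\in\cK_n(\mu)$ and $\bX'\in\cK_m(\mu)$ throughout $[0,T]$. All estimates
below are on this interval. For $i\in\cI_n$ and $\lambda\in[0,1]$, put
\begin{align*}
  D_i:=X^n_i-X'_i,\qquad Z^\lambda_i:=X'_i+\lambda D_i,\qquad
  W_i:=\int_0^1w(Z^\lambda_i)\,d\lambda.
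\end{align*}
By convexity, $\bZ^\lambda\in\cK_n(\mu)$. The distance we follow is
\begin{align*}
  \Delta:=\sum_i|h(X^n_i)-h(X'_i)|=\sum_i|D_i|W_i,\qquad\Delta(0)=0.
\end{align*}

We first show that
\begin{align}\label{eq:coercive}
  \sum_j\jb{j}^{-2}|D_j|\leq c(\Delta+n^{-\alpha}).
\end{align}
If $|X^n_j|\vee|X'_j|\leq\rho n/8$, then $W_j\geq\jb{j}^{-2}/c$ by \eqref{eq:size},
so these indices contribute at most $c\Delta$. Every other index satisfies
$\jb{j}\geq n/c$, again by \eqref{eq:size}. As $|D_j|\leq2\mu\jb{j}^{1-\alpha}$,
those indices contribute at most
$2\mu\sum_{\jb{j}\geq n/c}\jb{j}^{-1-\alpha}\leq cn^{-\alpha}$.

We now compute the drift of $\Delta$. The process $h(X'_i)$ has drift
$b_i(\bZ^0)+E_i$, where
\begin{align*}
  E_i:=\beta w(X'_i)\big(\phi^m_i(\bX')-\phi^n_i(\bX')\big).
\end{align*}
This error vanishes unless $|X'_i|\leq\rho n/4$. Hence Lemma~\ref{lem:tail} and
\eqref{eq:w} give
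\begin{align}\label{eq:error}
  \sum_i|E_i|\leq cn^{-\alpha}\sum_i\jb{i}^{\alpha-2}\leq cn^{-\alpha}.
\end{align}
The Brownian motions cancel in $D_i$, so $D_i$ is continuously differentiable in
time. Therefore $d|D_i|=S_i\,dD_i$, where $S_i:=\sign(D_i)$ and $\sign(0):=0$.
The process $W_i$ is a smooth function of $(X^n_i,X'_i)$, and the product rule
gives
\begin{align*}
  d(|D_i|W_i)=S_i(W_i\,dD_i+D_i\,dW_i)=S_i\,d\big(h(X^n_i)-h(X'_i)\big).
\end{align*}
So $\Delta$ has drift $\sum_iS_i(b_i(\bZ^1)-b_i(\bZ^0)-E_i)$. Now
$S_iD_j\leq|D_j|$, with equality when $i=j$. The two parts of Lemma~\ref{lem:jac}
then yield
\begin{align*}
  \sum_iS_i\big(b_i(\bZ^1)-b_i(\bZ^0)\big)
  &=\int_0^1\sum_{i,j}S_iD_j\,\partial_jb_i(\bZ^\lambda)\,d\lambda\\
  &\leq\int_0^1\sum_j|D_j|\sum_i\partial_jb_i(\bZ^\lambda)\,d\lambda
  \leq c\sum_j\jb{j}^{-2}|D_j|.
\end{align*}
By \eqref{eq:coercive} and \eqref{eq:error}, the drift of $\Delta$ is at most
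$c_1(\Delta+n^{-\alpha})$ for some $c_1=c_1(\mu)$.

Thus \eqref{eq:max} applies to $V(s):=e^{-c_1s}(\Delta(s)+n^{-\alpha})$, which
starts at $n^{-\alpha}$. On the event in the proposition, $T=t$, and
\eqref{eq:coercive} gives
$\sup_{s\leq T}V(s)\geq\varepsilon\jb{i}^{-2}/c(t,\mu)$. The stated bound follows.
\end{proof}

\section{Confinement, Proof of Proposition~\ref{prop:conf}}\label{sect:conf}

Fix $t$, $n$ and a sign $\sigma\in\{-1,1\}$, and let $a:=\|\bx^\ic\|+1$. Sums
again run over $\cI_n$. For a parameter $\ell\geq2$ to be chosen, define
\begin{align*}
  f_i:=(\ell+|i|)^{1-\alpha},\qquad g_i(s):=\rho i+\sigma(a+s)f_i,\qquad s\in[0,t].
\end{align*}

\begin{lemma}\label{lem:barrier}
There is $\ell=\ell(t)$, independent of $n$ and $\sigma$, such that for all
$s\leq t$ the configuration $\bg(s)$ is strictly increasing and
\begin{align*}
  \tfrac12+\beta|\phi^n_i(\bg(s))|\leq f_i,\qquad i\in\cI_n.
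\end{align*}
\end{lemma}

\begin{proof}
We have both $|f_i-f_j|\leq\ell^{-\alpha}|i-j|$ and
$|f_i-f_j|\leq|i-j|^{1-\alpha}$. Assume that $(a+t)\ell^{-\alpha}\leq\rho/2$. The
first bound gives $(g_i-g_j)/(i-j)\geq\rho/2$ for $i\neq j$. The second then gives
\begin{align*}
  \Big|\frac1{g_i-g_j}-\frac1{\rho(i-j)}\Big|
  \leq\frac{2(a+t)}{\rho^2}\,|i-j|^{-1-\alpha},
\end{align*}
which is summable in $j$. After cancellation, $|\sum_{j\neq i}(i-j)^{-1}|$ is the
sum of the reciprocals of $2|i|$ distinct positive integers, so it is at most
$c\log(2+|i|)$. Therefore
\begin{align*}
  \tfrac12+\beta|\phi^n_i(\bg(s))|\leq c(t)\log(\ell+|i|),
\end{align*}
with $c(t)$ independent of $\ell$. If $\ell$ is large enough, the right side is at
most $f_i$ for every $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
With this $\ell$, let $U_i:=\sigma(X^n_i-g_i)$ and $V:=\sum_ie^{U_i}$. By It\^o's
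formula and Lemma~\ref{lem:barrier}, the drift of $V$ on $[0,t]$ is
\begin{align*}
  \sum_ie^{U_i}\Big(\sigma\beta\phi^n_i(\bX^n)-f_i+\frac12\Big)
  &\leq\sigma\beta\sum_ie^{U_i}\big(\phi^n_i(\bX^n)-\phi^n_i(\bg)\big)\\
  &=-\frac\beta2\sum_{i<j}
  \frac{(e^{U_i}-e^{U_j})(U_i-U_j)}{(X^n_i-X^n_j)(g_i-g_j)}\leq0.
\end{align*}
The denominators are positive because $\bX^n$ and $\bg$ are both strictly
increasing. By the choice of $a$ we have $U_i(0)\leq-f_i$, so
$V(0)\leq\sum_{i\in\Z}e^{-f_i}\leq c$.

Apply \eqref{eq:max} with $T=t$, once for each sign $\sigma$. For any $r\geq0$,
outside an event of probability at most $ce^{-r}$, we have $U_i(s)\leq r$ for both
signs, all $i\in\cI_n$ and all $s\leq t$. In that case
\begin{align*}
  |X^n_i(s)-\rho i|\leq(a+t)f_i+r\leq\big((a+t)\ell+r\big)\jb{i}^{1-\alpha}.
\end{align*}
If $\mu\geq(a+t)\ell$, take $r=\mu-(a+t)\ell$. For smaller $\mu$ the proposition
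holds trivially once $c(t)\geq e^{(a+t)\ell}$.
\end{proof}

\section{Non-Collision, Proof of Proposition~\ref{prop:coll}}\label{sect:coll}

Fix $t,\mu,k$ and $n>|k|$, and let $T:=t\wedge\inf\{s\geq0:\|\bX^n(s)\|>\mu\}$. In
this section we write $X_i$ for $X^n_i$, all indices lie in $\cI_n$, and all
estimates are on $[0,T]$. Define
\begin{align*}
  \xi(r):=\int_r^\infty\frac{\chi(u)}u\,du,\qquad R_{ij}:=X_j-X_i,\qquad
  H:=\sum_{i\leq k<j}\xi(R_{ij}).
\end{align*}
The function $\xi$ is nonnegative and nonincreasing on $(0,\infty)$. It vanishes
for $r\geq2$, and $\xi(r)\geq\log(1/r)$ for $r\leq1$.

Call a pair $(i,j)$ \emph{close} if $i\leq k<j$ and $R_{ij}<2$. Both particles of a
close pair lie within distance $2$ of $X_k$, and $|X_k|\leq c$. By
\eqref{eq:size}, there are at most $c$ close pairs at any time. In particular,
$H(0)\leq c\,\xi(x^\ic_{k+1}-x^\ic_k)\leq c$.

\begin{lemma}\label{lem:H}
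On $[0,T]$, the drift of $H$ is at most a constant $c_2=c_2(\mu,k)>0$.
\end{lemma}

\begin{proof}
The quadratic variation of $R_{ij}$ grows at rate $2$. By It\^o's formula and
\eqref{eq:diff}, the drift of $H$ equals
\begin{align}\label{eq:Hdrift}
  \sum_{i\leq k<j}\Big((1-\beta)\frac{\chi(R_{ij})}{R_{ij}^2}
  -\frac{\chi'(R_{ij})}{R_{ij}}\Big)
  +\frac\beta2\sum_{i\leq k<j}\ \sum_{\ell\neq i,j}
  \frac{\chi(R_{ij})}{(X_\ell-X_i)(X_\ell-X_j)}.
\end{align}
Only close pairs contribute to the first sum. Each contributes at most $c$,
because $\beta\geq1$ and $\chi'=0$ on $[0,1]$.

In the second sum, group the terms by the set $\{i,j,\ell\}$. One of these three
particles is alone on its side of the gap $(X_k,X_{k+1})$. Let $r<r'$ be its
distances to the other two. The set occurs exactly twice, once with $R_{ij}=r$ and
once with $R_{ij}=r'$. The two terms add up to
\begin{align}\label{eq:triple}
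  \frac{\chi(r)}{r'(r'-r)}-\frac{\chi(r')}{r(r'-r)}
  \leq\frac{\chi(r)-\chi(r')}{r'(r'-r)}
  \leq c\,\mathbf{1}\{r<2\}\,\jb{r'}^{-2}.
\end{align}
For the last inequality, note that the middle expression vanishes if $r\geq2$ or
$r'\leq1$. Otherwise it is at most $\sup|\chi'|$ when $r'\leq4$, and at most
$2/(r')^2$ when $r'>4$.

A set with $r<2$ consists of a close pair and one further particle $X_m$, at
distance $r'$ from a member of that pair. The pair lies in $[-c,c]$, so
$\jb{r'}\geq\jb{X_m}/c\geq\jb{m}/c$. Summing \eqref{eq:triple} over $m$ and over
the close pairs, we bound the second sum in \eqref{eq:Hdrift} by
$c\sum_m\jb{m}^{-2}\leq c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coll}]
By Lemma~\ref{lem:H}, inequality \eqref{eq:max} applies to $V(s):=H(s)+c_2(t-s)$,
and $V(0)\leq c(t,\mu,k)$. On the event in the proposition, $T=t$ and
$\sup_{s\leq T}V(s)\geq\xi(\varepsilon)\geq\log(1/\varepsilon)$. The stated bound
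follows.
\end{proof}

\end{document}
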